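\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}

\title{\Large\bf Local and global classification of Einstein-like manifolds of class $\mathcal Q$, and conformally flat $\mathcal P$-spaces, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The complete Riemannian manifolds in Gray's class $\mathcal Q$ are classified in every dimension $n\ge3$, with no assumption on the Weyl tensor or on the Ricci eigenvalues. Unless the Ricci tensor is parallel, the universal cover belongs to one of two explicit families: the product of an Einstein manifold with a sphere (a line in dimension one), or with a Euclidean space, rescaled by a quadratic function. The isometry classes and the compact quotients are determined. A local normal form is proved at every point. It is also shown that a connected conformally flat manifold whose Jacobi operators commute with their derivatives belongs to $\mathcal Q$ as soon as, at a single point, all Ricci eigenvalues have multiplicity at most $n-2$.
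\\[5mm]
{\bf Running title:} Einstein-like manifolds of class $\mathcal Q$
\\[2mm]
{\bf MS Classification:} 53C25; 53B20; 53C18
\end{abstract}

\section{Introduction}

The covariant derivative of the Ricci tensor $\rho$ of a Riemannian manifold has three irreducible components. Requiring two of them to vanish, A.~Gray \cite{Gray} obtained three generalizations of the Einstein condition. Only one of the three allows a non-constant scalar curvature $s$. It is the equation
\begin{equation}\label{Q}
\nabla\Big(\rho-\frac{s}{2n-2}\,g\Big)=\frac{n-2}{2(n+2)(n-1)}\,ds\odot g,
\end{equation}
where $n\ge3$ is the dimension and $(\theta\odot g)(u,v,w)$ is the cyclic sum of $\theta(u)g(v,w)$. Its solutions are called {\em $\mathcal Q$-spaces}. A connected $\mathcal Q$-space has parallel Ricci tensor, and so is locally a product of Einstein manifolds, exactly when $s$ is constant.

Besse \cite[Chapter 16]{Bes} raised the problem of describing the $\mathcal Q$-spaces and constructed compact examples fibred over a circle. J.~Berndt \cite{Ber} found the local structure in dimension three. S.~Ivanov and I.~Petrova \cite[Theorem 1.2]{IP} listed the conformally flat $\mathcal Q$-spaces of dimension four, locally and almost everywhere. In the theory of geodesic mappings these manifolds are named after N.~S.~Sinyukov \cite{Sin}. In that setting S.~Formella \cite{F1,F2} studied their conformal and geodesic mappings and gave a local classification, in arbitrary dimension, under a non-degeneracy assumption. On the global side, W.~Jelonek \cite{Jel} treated complete analytic manifolds of a wider class whose Ricci eigenvalues have multiplicities $n-1$ and $1$. He found rotationally symmetric examples on $\Sp^n$ and $\R^n$. We know of no earlier classification of the complete, or of the compact, $\mathcal Q$-spaces.

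A related class was introduced by J.~Berndt and L.~Vanhecke \cite{BV}. A {\em $\mathcal P$-space} is a manifold on which every Jacobi operator $R(\cdot,u)u$ commutes with $(\nabla_uR)(\cdot,u)u$. For analytic metrics this means that the Jacobi operators have parallel eigenspaces along geodesics; we take the commutation as the definition. The conformally flat $\mathcal P$-spaces of dimension four are listed in \cite[Theorem 1.1]{IP}, again locally and almost everywhere.

Our main result is the classification of all complete $\mathcal Q$-spaces, Theorem \ref{T2}. We also extend both structure theorems of \cite{IP} to every dimension, and remove conformal flatness from the one on $\mathcal Q$-spaces. The lists of \cite{IP} are replaced by a single construction. Let $V$ be a Lorentzian vector space, of signature $(m+1,1)$, and let $\A$ be a self-adjoint endomorphism of $V$. Put
$$
\Sigma(V,\A)=\{x\in V:\ \la x,x\ra=0,\ \la\A x,x\ra=1\}.
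$$
At each point of this set, $x$ and $\A x$ span a Lorentzian plane. Hence $\Sigma(V,\A)$, when non-empty, is an $m$-dimensional Riemannian submanifold of $V$, with this plane as normal space.

\begin{thm}\label{T1}
Let $(M,g)$ be a connected $\mathcal Q$-space of dimension $n\ge3$ with non-parallel Ricci tensor. Then every point has a neighbourhood isometric to a warped product
\begin{equation}\label{model}
B\times N_1\times\dots\times N_r,\qquad g=g_B+\sum_{a=1}^r\la v_a,x\ra^2h_a,\qquad r\ge0,
\end{equation}
where
\par a) $B$ is an open subset of some $\Sigma(V,\A)$, of dimension $m\ge1$;
\par b) $v_1,\dots,v_r$ are eigenvectors of $\A$ with distinct eigenvalues, and $\la v_a,x\ra>0$ for $x\in B$;
\par c) $(N_a,h_a)$ is an Einstein manifold of dimension $d_a$ with Ricci tensor $(d_a-1)\la v_a,v_a\ra h_a$.
\par\noindent One can take all $d_a\ge4$, and $r=0$ if $M$ is locally conformally flat.
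\par Conversely, every such warped product of dimension at least $3$ is a $\mathcal Q$-space. It is locally conformally flat iff every $N_a$ has constant curvature.
\end{thm}

\begin{thm}\label{T2}
Let $(M,g)$ be a complete simply connected $\mathcal Q$-space of dimension $n\ge3$ with non-parallel Ricci tensor. Then $(M,g)$ is isometric to
$$
\Big(N^d\times F^k,\ \frac{h+g_F}{q}\Big),\qquad d\ge0,\quad k\ge1,\quad d+k=n,
$$
where $(N,h)$ is complete and simply connected (a point if $d=0$), and the data are of one of the following types:
\par I) $N$ has Ricci tensor $-(d-1)h$; $F$ is the universal cover of the unit sphere $\Sp^k\subset\R^{k+1}$; and $q=\la Ay,y\ra$, $y\in\Sp^k$, where $A$ is a positive definite symmetric matrix which is not a multiple of the identity;
\par II) $N$ is Ricci-flat; $F$ is the Euclidean space $\R^k$; and $q=1+\la Ay,y\ra$, $y\in\R^k$, where $A$ is a positive definite symmetric matrix.
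\par Conversely, each of these spaces is a complete $\mathcal Q$-space, with non-constant scalar curvature
\begin{equation}\label{scal}
s=(n-1)\Big(2\tr A-(n+2)\frac{|Ay|^2}{q}\Big).
\end{equation}
The type, the isometry class of $N$ and the spectrum of $A$ form a complete set of isometry invariants. The isometry group is $\mathrm{Isom}(N)\times\{\varphi\in\mathrm{Isom}(F):q\circ\varphi=q\}$. The compact $\mathcal Q$-spaces with non-parallel Ricci tensor are exactly the compact Riemannian quotients of spaces of type I).
\end{thm}

\begin{thm}\label{T3}
A connected locally conformally flat manifold $(M,g)$ of dimension $n\ge3$ is a $\mathcal P$-space iff at least one of the following holds:
\par a) the whole of $M$ is a $\mathcal Q$-space; thus $M$ is locally symmetric, or every point has a neighbourhood isometric to an open subset of some $\Sigma(V,\A)$;
\par b) every point at which $\rho$ is not a multiple of $g$ has a neighbourhood isometric to a warped product $dt^2+f(t)^2h$, where $h$ is an $(n-1)$-dimensional metric of constant curvature.
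\end{thm}

In dimension four we obtain

\begin{cor}\label{C}
A connected $4$-dimensional $\mathcal Q$-space with non-parallel Ricci tensor is locally conformally flat. If it is complete, its universal cover is $\Sp^4$, $\R\times\Sp^3$, $\mathbb H^2\times\Sp^2$ or $\mathbb H^3\times\R$ with a metric of type I), or $\R^4$ with a metric of type II).
\end{cor}

\noindent{\bf Remarks.}
{\bf 1.} Besse's examples are those of type I) with $k=1$. Jelonek's examples on $\Sp^n$ and $\R^n$ are the rotationally symmetric ones with $d=0$. The metrics of type I) with $d=0$ are known in another role: they have the same geodesics as ellipsoids \cite{TM}.

{\bf 2.} Near generic points, Theorem \ref{T1} should be regarded as a coordinate-free counterpart of Formella's classification. What we add to it is validity at every point, including the zeros of $ds$ and the points where Ricci eigenvalues collide. The Einstein manifolds in Theorems \ref{T1} and \ref{T2} are arbitrary, so they cannot be made more explicit.

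{\bf 3.} In case b) of Theorem \ref{T3} we give no normal form at the points where $\rho$ is a multiple of $g$. We do not consider $\mathcal P$-spaces which are not conformally flat.

{\bf 4.} The proofs rest on Proposition \ref{main}, which turns (\ref{Q}) into the existence of a parallel endomorphism of the conformal tractor bundle. The curvature computation in it follows the method of V.~Kiosak and V.~S.~Matveev \cite[Lemma 2]{KM} for metrics with harmonic curvature. The relation between parallel splittings of the tractor bundle and products of Einstein metrics, including the collapse of round spheres, is due to S.~Armstrong and F.~Leitner \cite{Arm,AL}; we prove the forms of it that we need. The overall picture is analogous to R.~Bryant's classification of Bochner--K\"ahler metrics \cite{Bry}.

\section{Preliminaries}

All manifolds are smooth. We use $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and identify symmetric $2$-tensors with self-adjoint endomorphisms. We write
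$$
(u\wedge v)w=g(v,w)u-g(u,w)v,\qquad (u\vee v)w=g(v,w)u+g(u,w)v,
$$
and denote by $e_1,\dots,e_n$ an orthonormal frame. The Schouten tensor $S$ and the Weyl tensor $W$ are given by
$$
\rho=(n-2)S+(\tr S)g,\qquad R(u,v)=W(u,v)+Su\wedge v+u\wedge Sv.
$$
Thus $\tr S=s/(2n-2)$. Taking a trace shows that (\ref{Q}) holds iff $\nabla S=\theta\odot g$ for some $1$-form $\theta$, and that then $(n+2)\theta=d\tr S$. In this case $S$ is a Codazzi tensor, so $W$ is divergence-free.

The {\em tractor bundle} \cite{BEG} is $\T=\R X\oplus TM\oplus\R Y$, with the following Lorentzian metric: it equals $g$ on $TM$, the sections $X,Y$ are null and orthogonal to $TM$, and $\la X,Y\ra=1$. It carries the metric connection
\begin{equation}\label{D}
D_uX=u,\qquad D_uY=Su,\qquad D_uw=\nabla_uw-g(Su,w)X-g(u,w)Y.
\end{equation}
The curvature $\Omega$ of $D$ satisfies
\begin{equation}\label{N}
\Omega(u,v)X=0,\qquad \sum_i\la\Omega(e_i,u)D_vX,D_{e_i}X\ra=0.
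\end{equation}
If $S$ is a Codazzi tensor, then $\Omega(u,v)$ annihilates $X$ and $Y$ and equals $W(u,v)$ on $TM$. In particular $D$ is flat when $g$ is locally conformally flat.

\begin{lem}\label{rec}
Let a Lorentzian vector bundle of rank $n+2$ over $M^n$ have a metric connection $D$ and a null section $X$. Suppose that $g(u,v)=\la D_uX,D_vX\ra$ is a Riemannian metric and that (\ref{N}) holds. Then, identifying $u$ with $D_uX$, this bundle is the tractor bundle of $g$.
\end{lem}
{\it Proof.} Let $Y$ be the null section orthogonal to $TM$ with $\la X,Y\ra=1$. Since $D$ is metric, it has the form (\ref{D}) with some metric connection $\nabla'$ and some endomorphism $S'$. The equation $\Omega X=0$ says that $\nabla'$ is torsion-free and that $S'$ is self-adjoint. The $TM$-block of $\Omega(u,v)$ is then $R(u,v)-S'u\wedge v-u\wedge S'v$. The trace condition gives $S'=S$. \QED

Conditions (\ref{N}) are unchanged if $X$ is divided by a positive function $\sigma$. Hence $\hat g=\sigma^{-2}g$ has the same tractor bundle and connection as $g$, with $\hat X=X/\sigma$.

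Besides the theorems of de Rham and Hopf--Rinow, we use three known results.

(H) (Hiepko \cite{Hie}; see \cite{Nol} for several fibres.) Let $TM=\Hh_0\oplus\dots\oplus\Hh_r$ be an orthogonal splitting. Suppose that for each $a\ge1$ the distribution $\Hh_a^\perp$ is autoparallel, and $\Hh_a$ is umbilical with mean curvature vector $\eta_a$ parallel in $\Hh_a^\perp$ along $\Hh_a$. Then $M$ is locally a warped product with base tangent to $\Hh_0$ and fibres tangent to the $\Hh_a$. The warping functions $\ell_a$ satisfy $\eta_a=-\grad\log\ell_a$.

(G) (Gallot \cite{Gal}.) If $F$ is complete, $\dim F\ge2$, and the cone $dr^2+r^2g_F$ has reducible holonomy, then $F$ has constant curvature $1$.

(T) (Tashiro \cite{Tas}.) A complete connected manifold with a vector field $\zeta$ such that $\nabla\zeta=\Id$ is a Euclidean space, and $\zeta$ is the position vector for a suitable origin.

\section{Proof of Theorem \ref{T1}}

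Call an endomorphism $\A$ of $\T$ {\em admissible} if it is self-adjoint, parallel, and satisfies $\la\A X,X\ra=1$.

\begin{pr}\label{main}
Let $(M,g)$ be connected, $n\ge3$.
\par i) If an admissible $\A$ exists, then $M$ is a $\mathcal Q$-space, and $\A$ is unique up to adding a constant multiple of $\Id$. There are functions $b,c$ such that, with $\xi=\grad b$,
\begin{equation}\label{A}
\A X=bX+Y,\qquad \A w=Sw+bw+db(w)X,\qquad \A Y=cX+\xi+bY.
\end{equation}
In particular
\begin{equation}\label{bs}
2b=\la\A X,\A X\ra,\qquad s=2(n-1)\big(\tr\A-(n+2)b\big).
\end{equation}
\par ii) Every $\mathcal Q$-space with non-parallel Ricci tensor has an admissible $\A$, and $\xi\ne0$ on a dense subset.
\end{pr}
{\it Proof.} i) Differentiating $\la\A X,X\ra=1$ gives $\A X\perp TM$, so $\A X=bX+Y$ for some function $b$. Differentiating this gives the formula for $\A w$, and self-adjointness gives the one for $\A Y$. For arbitrary functions $b,c$, substitution of (\ref{A}) into (\ref{D}) shows that $D\A=0$ is equivalent to
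\begin{equation}\label{sys}
\nabla S=-db\odot g,\qquad \nabla\xi=S^2-c\,\Id,\qquad dc=2g(S\xi,\cdot).
\end{equation}
The first equation is (\ref{Q}), and it determines $b$ up to a constant. The second determines $c$.

ii) Put $b=-\tr S/(n+2)$. Then the first equation of (\ref{sys}) holds, that is,
$$\nabla_uS=-db(u)\Id-u\vee\xi.$$
Choose $c$ so that $Z=\nabla\xi-S^2+c\,\Id$ is trace-free, and put $\theta=dc-2g(S\xi,\cdot)$. We must prove that $Z=0$ and $\theta=0$.

The Ricci identity for $S+b\,\Id$ reads $[R(u,v),S]=u\vee\nabla_v\xi-v\vee\nabla_u\xi$. Also $[Su\wedge v+u\wedge Sv,S]=u\vee S^2v-v\vee S^2u$. Subtracting, we get
\begin{equation}\label{WS}
[W(u,v),S]=u\vee Zv-v\vee Zu.
\end{equation}
Set
$$\tau(u,v,z)=g((\nabla_uZ)v,z),\qquad \phi(u,v,z)=g(W(u,v)\xi,z).$$
The tensor $\phi$ is skew in $u,v$, is trace-free, and has zero cyclic sum. We have
\begin{align*}
R(u,v)\xi&=W(u,v)\xi+db(v)Su-db(u)Sv+g(S\xi,v)u-g(S\xi,u)v,\\
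(\nabla_uS^2)v-(\nabla_vS^2)u&=db(v)Su-db(u)Sv-g(S\xi,v)u+g(S\xi,u)v.
\end{align*}
Therefore
\begin{equation}\label{t1}
\tau(u,v,z)-\tau(v,u,z)=\phi(u,v,z)+\theta(u)g(v,z)-\theta(v)g(u,z).
\end{equation}
The trace over $u,z$ gives $\operatorname{div}Z=(1-n)\theta$.

Now take the divergence of (\ref{WS}) in the argument $u$. Since $W$ is divergence-free and trace-free, the left side gives $-\sum_ie_i\vee W(e_i,v)\xi$. Evaluating both sides on $y,z$, we find
$$
\tau(y,v,z)+\tau(z,v,y)+(n-1)\big(\theta(z)g(v,y)+\theta(y)g(v,z)\big)=\phi(v,y,z)+\phi(v,z,y).
$$
By (\ref{t1}) this becomes
\begin{equation}\label{t2}
\tau(v,y,z)=\phi(v,y,z)+\phi(v,z,y)+\theta(v)g(y,z)-\frac n2\big(\theta(y)g(v,z)+\theta(z)g(v,y)\big).
\end{equation}
Skew-symmetrize (\ref{t2}) in $v,y$. By the cyclic identity the terms containing $\phi$ add up to $3\phi(v,y,z)$. Comparison with (\ref{t1}) yields
$$
2\phi(v,y,z)+\frac n2\big(\theta(v)g(y,z)-\theta(y)g(v,z)\big)=0.
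$$
A trace gives $\theta=0$. Hence $\phi=0$, and (\ref{t2}) shows that $Z$ is parallel.

Take a point where $\xi\ne0$. Since $\phi=0$, we have $W(\xi,v)=0$, so $\xi\vee Zv=v\vee Z\xi$ by (\ref{WS}). For $v\perp\xi$, applying both sides to $\xi$ gives first $g(Zv,\xi)=0$ and then $|\xi|^2Zv=g(Z\xi,\xi)v$. Thus $Z$ is a multiple of $\Id$ at this point. Being trace-free and parallel, it vanishes on $M$. This proves (\ref{sys}).

Finally, suppose that $\xi=0$ on a connected open set. There $b=b_0$ and $c=c_0$ are constant, and the parallel endomorphism $(\A-b_0)^2-c_0$ annihilates $X$. By (\ref{D}) it also annihilates $TM$ and $Y$, so it vanishes on all of $M$. Then $2b=\la\A^2X,X\ra=2b_0$ everywhere, a contradiction. \QED

Let now $M$ be as in Theorem \ref{T1}, and fix an admissible $\A$. Its real eigenvalues $\lambda$ are constant, and the eigenspaces $E_\lambda$ are mutually orthogonal parallel subbundles of $\T$. Put
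$$\Hh_\lambda=E_\lambda\cap X^\perp.$$
This space is orthogonal to $\mathcal C=\operatorname{span}\{X,\A X,\A^2X,\dots\}$, which contains $X$, $Y$ and $\xi$. In particular $\Hh_\lambda\subset TM$. Since $\mathcal C^\perp$ is positive definite and $\A$-invariant, at each point we have
\begin{equation}\label{dec}
\T=\mathcal C\oplus\bigoplus_\lambda\Hh_\lambda.
\end{equation}
The curvature $\Omega$ commutes with $\A$ and annihilates $X$. So it annihilates $\mathcal C$ and preserves every $\Hh_\lambda$.

\begin{lem}\label{warp}
Let $E_1,\dots,E_r$ be distinct eigenbundles of rank at least $2$, none of them orthogonal to $X$ at the point $p$. Near $p$, the manifold $M$ is a warped product $g_B+\sum\ell_a^2h_a$ on $B\times N_1\times\dots\times N_r$, with $TN_a=\Hh_a:=E_a\cap X^\perp$. There are sections $v_a$ of $E_a$, orthogonal to $\Hh_a$, such that $\la v_a,X\ra=\ell_a$ and $\kappa_a=\la v_a,v_a\ra$ is constant. For vector fields $w$ on $N_a$,
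\begin{equation}\label{Da}
D_uv_a=\kappa_a\frac{u_a}{\ell_a},\qquad
D_u\frac{w}{\ell_a}=\frac{\nabla^{h_a}_{u_a}w}{\ell_a}-h_a(u_a,w)v_a,
\end{equation}
where $u_a$ is the $\Hh_a$-component of $u$. Moreover $\Omega v_a=0$ and
\begin{equation}\label{Oa}
\Omega(u,u')w=R^{h_a}(u_a,u'_a)w-\kappa_a\big(h_a(u'_a,w)u_a-h_a(u_a,w)u'_a\big).
\end{equation}
\end{lem}
{\it Proof.} Near $p$, $\Hh_a$ is a positive definite subbundle of codimension one in $E_a$. Let $\nu$ be the section of $E_a$ orthogonal to $\Hh_a$ with $\la\nu,X\ra=1$, and put $\alpha(u)=\la\nu,u\ra$. The form $\alpha$ vanishes on each of $\Hh_1,\dots,\Hh_r$. An element of $E_a$ is determined by its products with $\Hh_a$ and $X$. Computing these products we obtain, for sections $w$ of $\Hh_a$,
\begin{equation}\label{nu}
D_uw=\nabla^a_uw-g(u,w)\nu,\qquad D_u\nu=\la\nu,\nu\ra u_a-\alpha(u)\nu,
\end{equation}
where $\nabla^a_uw\in\Hh_a$. Since $\Omega X=0$, we get
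$$d\alpha(u,u')=\la D_u\nu,u'\ra-\la D_{u'}\nu,u\ra=0.$$
Write $\alpha=d\log\ell_a$ and put $v_a=\ell_a\nu$. Then $D_uv_a=\kappa_au_a/\ell_a$, which is orthogonal to $v_a$. So $\kappa_a$ is constant.

The $TM$-component of the first equation in (\ref{nu}) is
$$\nabla_uw=\nabla^a_uw-g(u,w)\grad\log\ell_a.$$
Thus $\Hh_a^\perp$ is autoparallel, and $\Hh_a$ is umbilical with mean curvature vector $\eta_a=-\grad\log\ell_a$. For $u\in\Hh_a$ and $z\in\Hh_a^\perp$ we have $g(\nabla_u\eta_a,z)=g(\nabla_z\eta_a,u)=0$. The complement $\Hh_0$ of $\bigoplus\Hh_a$ in $TM$ is non-zero, because it contains $\xi$. Hence (H) gives the warped product.

For a vector field $w$ on $N_a$ we then have $\nabla^a_uw=\nabla^{h_a}_{u_a}w+d\log\ell_a(u)w$. This proves (\ref{Da}). Differentiating once more gives $\Omega v_a=0$ and (\ref{Oa}). \QED

The next lemma deals with the points that Lemma \ref{warp} leaves out.

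\begin{lem}\label{coll}
If $X\perp E_\lambda$ at $p$, then $\Omega$ annihilates $E_\lambda$ on a neighbourhood of $p$.
\end{lem}
{\it Proof.} At $p$ we have $E_\lambda=\Hh_\lambda\subset T_pM$. So $E_\lambda$ is positive definite, and we may assume that its rank is at least $2$. Let $X_\lambda$ be the orthogonal projection of $X$ to $E_\lambda$, and put $\ell=|X_\lambda|$. The derivative of $X_\lambda$ at $p$ is the projection $T_pM\to E_\lambda$, which is onto. Therefore $\ell>0$ on a dense subset of a neighbourhood of $p$.

Where $\ell>0$, Lemma \ref{warp} applies to $E_\lambda$, with warping function $\ell$ and with the unit section $v=X_\lambda/\ell$. The $TM$-component of $v$ is $\grad\ell$. Also $\la v,X\ra=\ell$ and $\la v,Y\ra=\la v,\A X-bX\ra=(\lambda-b)\ell$. Hence
$$
|\grad\ell|^2=1-2(\lambda-b)\ell^2.
$$
Choose a compact ball about $p$ in which $|\grad\ell|\ge1/2$ wherever $\ell>0$.

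Let $f$ be the squared norm of the curvature of $E_\lambda$; it is bounded on this ball. By (\ref{Oa}), $\ell^4f$ is locally a function on the fibre. It is therefore constant along the integral curves of $\grad\ell$. Start at a point $p'$ close to $p$ with $\ell(p')>0$, and follow $-\grad\ell$ at unit speed. The curve has length at most $2\ell(p')$, so it stays in the ball, and $\ell$ tends to $0$ along it. Thus $f(p')=0$. By continuity $f=0$ near $p$. \QED

Fix $p\in M$. Let $\lambda_1,\dots,\lambda_r$ be those eigenvalues for which $\Omega|_{\Hh_\lambda}\ne0$ at points arbitrarily close to $p$. If $M$ is locally conformally flat there are none. The corresponding eigenbundles have rank at least $2$ because $\Omega$ is skew, and they are not orthogonal to $X(p)$ by Lemma \ref{coll}. Apply Lemma \ref{warp} to them, on a neighbourhood where $\Omega$ annihilates all the other $\Hh_\lambda$.

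By (\ref{dec}) and (\ref{Oa}), $\Omega(u,u')=0$ for $u,u'\in TB$. Let $V$ be the orthogonal complement of $\bigoplus_{a=1}^r\Hh_a$ in $\T$, restricted to the leaf $B$ through $p$. It is Lorentzian of rank $\dim B+2$, it is $\A$-invariant, and it contains $X$ and the $v_a$. By (\ref{Da}), both $V$ and the $v_a$ are parallel along $B$. After shrinking $B$ we may thus regard $V$ as a fixed vector space, with constant $\A$ and $v_a$.

Now $X$ is an isometric immersion of $B$ into $\Sigma(V,\A)$, and these two manifolds have the same dimension. Shrinking $B$ again, we obtain a) and b), with $\ell_a=\la v_a,x\ra$. Inserting (\ref{Oa}) in the trace condition (\ref{N}) gives c). If $d_a\le3$, then $N_a$ has constant curvature and (\ref{Oa}) vanishes, contrary to the choice of $\lambda_a$. Hence $d_a\ge4$.

Conversely, take data a)--c). The $v_a$ are mutually orthogonal. Over $B\times N_1\times\dots\times N_r$ consider the bundle $V\oplus\bigoplus TN_a$ with the metric $\la\,,\ra+\sum h_a$. For constant $z\in V$ and vector fields $w$ on $N_a$ define
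$$
D_uz=\sum_a\la z,v_a\ra u_a,\qquad D_uw=\nabla^{h_a}_{u_a}w-h_a(u_a,w)v_a.
$$
This connection is metric. Its curvature annihilates $V$, and on $TN_a$ it is given by the right side of (\ref{Oa}). The null section $X=x$ has $D_uX=u_0+\sum\la v_a,x\ra u_a$, where $u_0$ is the $B$-component of $u$. So it induces the metric (\ref{model}). Condition c) gives (\ref{N}), and by Lemma \ref{rec} we have constructed the tractor bundle.

Extend $\A$ to $TN_a$ as multiplication by the eigenvalue of $v_a$. The extension commutes with $D$ and is admissible, so the metric satisfies (\ref{Q}). Finally, $\Omega=0$ iff every $N_a$ has constant curvature. This proves Theorem \ref{T1}. \QED

\section{Proof of Theorem \ref{T2}}

Let $M$ be as in the theorem and let $\A$ be admissible. Completeness imposes a sign on $\A$. We call a vector $z$ {\em causal} if $z\ne0$ and $\la z,z\ra\le0$. Two orthogonal causal vectors are proportional.

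\begin{lem}\label{pos}
There is a unique admissible $\A$ such that $\la\A z,z\ra\ge0$ for all $z\in\T$ and $\ker\A$ contains a causal vector.
\end{lem}
{\it Proof.} As $\A$ is parallel, it suffices to work in one fibre $V=\T_p$. Put $q(z)=\la\A z,z\ra$.

{\it Step 1: the component $\Sigma_0$ of $\Sigma(V,\A)$ through $X(p)$ is complete.}
Let $\gamma:\R\to M$ be a unit speed geodesic with $\gamma(0)=p$. Let $x(t)\in V$ be the parallel transport of $X(\gamma(t))$ back along $\gamma$. Then $x(t)\in\Sigma_0$. By (\ref{D}), $x''$ is the transport of $-g(S\dot\gamma,\dot\gamma)X-Y$. It therefore lies in the normal space $\operatorname{span}\{x,\A x\}$, and $x$ is a geodesic of $\Sigma_0$. Its initial velocity $\dot\gamma(0)$ is an arbitrary unit tangent vector of $\Sigma_0$ at $X(p)$. The Hopf--Rinow theorem gives the claim.

{\it Step 2: $q\ge0$ on the null cone.}
Cut the half of the null cone containing $X(p)$ by a spacelike hyperplane, obtaining a round sphere $(\Sp^n,g_0)$. The map $z\mapsto z/\sqrt{q(z)}$ identifies a component $G$ of $\{q>0\}\subset\Sp^n$, with the metric $g_0/q$, with $\Sigma_0$.

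If $dq\ne0$ at a point of $\partial G$, this point is at finite distance, since $\int_0^1t^{-1/2}dt<\infty$. Step 1 excludes this. So at every $z\in\partial G$ both $q$ and its differential along $\Sp^n$ vanish. This means that $\A z\perp z^\perp$, so $z$ is a null eigenvector of $\A$.

All null eigenvectors lie in one eigenspace $E$, because orthogonal null vectors are proportional. If $\partial G$ is empty there is nothing to prove. Otherwise $E\cap\Sp^n$ is a point or a proper round subsphere which contains $\partial G$, and $q$ vanishes on it. If its complement in $\Sp^n$ is connected, this complement equals $G$, and $q\ge0$. If not, $E$ is a hyperplane. Then on the null cone $q$ is a constant multiple of the square of a linear form, and again $q\ge0$.

{\it Step 3: choice of the constant.}
This is a form of Finsler's lemma. Let $\la z,z\ra=-1$ and $\la w,w\ra=1$. The vector $w+tz$ is null for two values $t_1>0>t_2$, with $t_1t_2=-1$. By Step 2,
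$$
0\le t_1q(w+t_2z)-t_2q(w+t_1z)=(t_1-t_2)\big(q(w)+q(z)\big).
$$
Hence $\lambda=\sup\{-q(z):\la z,z\ra=-1\}$ is finite, and $q(w)\ge\lambda$ for all unit spacelike $w$. Replacing $\A$ by $\A-\lambda\,\Id$, we get $q\ge0$ on $V$, with $q(z_j)\to0$ for some unit timelike vectors $z_j$.

The $z_j$ stay away from $0$. Normalizing them in an auxiliary Euclidean norm and passing to a subsequence, we find a causal vector $z$ with $q(z)=0$. Since $q\ge0$, it lies in $\ker\A$. The constant is unique, because two different eigenspaces cannot both contain causal vectors. \QED

From now on $\A$ is normalized as in Lemma \ref{pos}. The parallel subbundle $K=\ker\A$ either contains a timelike vector or is degenerate.

\medskip\noindent
{\bf The case A: $K$ contains a timelike vector.} Then $\T=E_-\oplus E_+$, where $E_-=K$ and $E_+=K^\perp$. Let their ranks be $d+1$ and $k+1$. Both the metric and $\A$ are positive definite on $E_+$. If $\A|_{E_+}$ were scalar, $s$ would be constant by (\ref{bs}). So it is not scalar, and $k\ge1$.

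Let $\sigma$ be the length of the $E_+$-component of $X$. From $\la\A X,X\ra=1$ we see that $\sigma$ lies between two positive constants. Hence $\hat g=\sigma^{-2}g$ is complete. We now use the splitting of $\T$ defined by $\hat g$.

Write $\hat X=X_-+X_+$, so that $\la X_\pm,X_\pm\ra=\pm1$. Differentiation shows that $X_\pm\perp TM$. Thus
$$
TM=T_-\oplus T_+,\qquad T_\pm=E_\pm\cap X_\pm^\perp,\qquad \hat Y=\tfrac12(X_+-X_-).
$$
Since $D_uX_\pm=u_\pm$, we get $\hat Su=\frac12(u_+-u_-)$. The distributions $T_\pm$ are $\hat\nabla$-parallel, because the bundles $E_\pm$ are parallel. By de Rham's theorem, $(M,\hat g)=(N^d,h)\times(F^k,g_F)$. The formula for $\hat S$ shows that the Ricci tensor of $N$ is $-(d-1)h$.

On $E_+=T_+\oplus\R X_+$ the connection is
\begin{equation}\label{cone}
D_uX_+=u_+,\qquad D_uw=\hat\nabla_uw-\hat g(u,w)X_+.
\end{equation}
Its restriction to $F$, pulled back to the cone over $F$, is the Levi-Civita connection of the cone. As $\A|_{E_+}$ is parallel, self-adjoint and not scalar, the cone has reducible holonomy. For $k\ge2$, (G) gives $F=\Sp^k$. For $k=1$ we have $F=\R$.

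In both cases (\ref{cone}) is the trivial connection on $M\times\R^{k+1}$, and $X_+$ is the position vector $y\in\Sp^k$. So $\A|_{E_+}$ is a constant matrix $A$, and $\sigma^{-2}=\la\A\hat X,\hat X\ra=\la Ay,y\ra$. This is type I).

\medskip\noindent
{\bf The case B: $K$ is degenerate.} Then $K\cap K^\perp$ is a parallel null line contained in $K^\perp=\operatorname{im}\A$. The formula $\|\A z\|^2=\la\A z,z\ra$ defines a parallel positive definite norm on $\operatorname{im}\A$. As $M$ is simply connected, the line has a parallel section $I$ with $\|I\|=1$.

The function $\sigma=\la I,X\ra$ has no zeros, since $X$ is null and $X\notin K$. We may assume $\sigma>0$. The Cauchy--Schwarz inequality for the form $\la\A\,\cdot,\cdot\ra$ gives $\sigma\le1$. Hence $\hat g=\sigma^{-2}g$ is complete.

In the splitting defined by $\hat g$ we have $\la I,\hat X\ra=1$, and differentiation gives $I\perp TM$. So $\hat Y=I$. Therefore $\hat S=0$, the metric $\hat g$ is Ricci-flat, and $\A\hat Y=0$. Define $A$ on $TM$ by $\hat g(Au,w)=\la\A u,w\ra$, and put $q=\la\A\hat X,\hat X\ra=\sigma^{-2}$. By (\ref{D}),
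\begin{equation}\label{par}
\hat\nabla A=0,\qquad dq(u)=2\la\A\hat X,u\ra,\qquad \hat\nabla dq=2A.
\end{equation}
Since $\A$ is semidefinite, $\ker A\subset K$, so $dq$ vanishes on $\ker A$. By de Rham's theorem, $(M,\hat g)=N\times F$ with $TN=\ker A$, and $q$ is a function on $F$. It is not constant, because $g$ is not Ricci-flat. So $k=\dim F\ge1$.

On $F$ the tensor $A$ is positive definite, and $\zeta=\frac12A^{-1}\grad q$ satisfies $\hat\nabla\zeta=\Id$. By (T), $F=\R^k$ and $q=q_0+\la Ay,y\ra$ with a constant $q_0>0$. Dividing $\hat g$ and $q$ by $q_0$, we arrive at type II).

\medskip\noindent
{\bf The converse.} Let $\hat g=h+g_F$ and $q$ be of type I) or II). It suffices to find a parallel self-adjoint $\A$ with $\la\A\hat X,\hat X\ra=q$, since it is then admissible for $g=\hat g/q$.

In type I) the Ricci tensor of $\hat g$ gives $\hat Su=\frac12(u_+-u_-)$, where $u_-\in TN$ and $u_+\in TF$. Put $X_+=\frac12\hat X+\hat Y$. Then $E_+=TF\oplus\R X_+$ is parallel, with the trivial connection (\ref{cone}). Let $\A$ be $A$ on $E_+$ and $0$ on $E_+^\perp$.

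In type II) we have $\hat S=0$. For $u\in TM$ with $\R^k$-component $u_F$, define $\A$ by
$$
\A\hat Y=0,\qquad \la\A(t\hat X+u),t\hat X+u\ra=t^2+\la A(ty+u_F),ty+u_F\ra .
$$
Then (\ref{par}) holds, with $A$ extended by zero on $TN$, and this is exactly the condition $D\A=0$.

In both types $\la\A\hat X,\A\hat X\ra=|Ay|^2$ and $\tr\A=\tr A$. So (\ref{scal}) follows from (\ref{bs}), and this function is not constant. In type I) the metric $g$ is complete because $q$ is bounded. In type II) we have $q\le C(1+|y|^2)$ for a constant $C$. Hence $|y|$ is bounded on a curve of finite $g$-length, and such a curve has finite $\hat g$-length. So $g$ is complete here as well.

\medskip\noindent
{\bf Isometries and quotients.} The endomorphisms just constructed are normalized as in Lemma \ref{pos}, so they are determined by $g$. Their kernel is non-degenerate in type I) and degenerate in type II). From $\A$, the constructions of the cases A and B recover $\hat g$, $q$, the two factors and the spectrum of $A$. (In type II) the constant factor in $\hat g$ is fixed by $\min q=1$.)

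Therefore every isometry between two of our spaces is a product of isometries of the factors, and it preserves $q$. Conversely, every such product is an isometry. This gives the statements on the invariants and on the isometry group. In type II) the function $q$ is unbounded and descends to every quotient, so no quotient is compact. Passing to the universal cover of a compact $\mathcal Q$-space completes the proof of Theorem \ref{T2}. \QED

{\it Proof of Corollary \ref{C}.} For $n=4$, the inequalities $m\ge1$ and $d_a\ge4$ of Theorem \ref{T1} force $r=0$. So the metric is locally conformally flat. In Theorem \ref{T2} we have $d\le3$, so $N$ has constant curvature. \QED

\section{Proof of Theorem \ref{T3}}

Let $M$ be locally conformally flat. Then $C=\nabla S$ is totally symmetric; we write $C_u=\nabla_uS$. For a unit vector $u$, let $\pi$ be the orthogonal projection onto $u^\perp$. On $u^\perp$, the Jacobi operator and its derivative differ from $\pi S\pi$ and $\pi C_u\pi$ by multiples of the identity. Hence $M$ is a $\mathcal P$-space iff
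\begin{equation}\label{P}
[\pi S\pi,\pi C_u\pi]=0\qquad\text{for all unit vectors }u.
\end{equation}

On a $\mathcal Q$-space $\pi C_u\pi$ is a multiple of $\pi$, so a) implies (\ref{P}). For a warped product as in b), put $e=\partial_t$. Then $S$ is a linear combination of $\Id$ and $e\vee e$, and $C_u$ is a linear combination of $\Id$, $e\vee e$ and $u\vee e$. So (\ref{P}) holds again. It is trivial at points where $S$ is scalar. Thus b) also implies (\ref{P}).

Assume now (\ref{P}). Let $O$ be the open set on which all eigenvalues of $S$ have multiplicity at most $n-2$.

\begin{lem}\label{alg}
Equation (\ref{Q}) holds on $O$.
\end{lem}
{\it Proof.} Fix a point of $O$ and identify skew endomorphisms with bivectors. The commutator in (\ref{P}) is $\pi([S,C_u]-Su\wedge C_uu)\pi$. So (\ref{P}) is equivalent to the homogeneous polynomial identity
$$
u\wedge\big(g(u,u)[S,C_u]-Su\wedge C_uu\big)=0,
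$$
which remains true for complex $u$. On the cone $\Gamma=\{u\in\mathbb C^n:g(u,u)=0\}$ it gives $u\wedge Su\wedge C_uu=0$. Outside the eigenspaces of $S$ we therefore have
$$C_uu=\alpha(u)u+\beta(u)Su,\qquad u\in\Gamma,$$
with regular functions $\alpha,\beta$, homogeneous of degree one.

The eigenspaces meet $\Gamma$ in dimension at most $n-3$, that is, in codimension at least $2$. The quadric cone $\Gamma$ is a normal variety for $n\ge3$. Hence $\alpha$ and $\beta$ extend to $\Gamma$ and are restrictions of linear forms, which we identify with vectors. It follows that for some constant vector $w$,
$$
C_uu=\alpha(u)u+\beta(u)Su+g(u,u)w\qquad\text{for all }u\in\mathbb C^n.
$$
The left side is the gradient of $\frac13C(u,u,u)$. Taking the exterior derivative gives
$$\beta\wedge Su=(2w-\alpha)\wedge u\qquad\text{for all }u.$$
Suppose $\beta\ne0$. Exterior multiplication by $\beta$ shows that $2w-\alpha=t\beta$ for some $t$. Then $\beta\wedge(Su-tu)=0$ for all $u$, so $S-t\,\Id$ has rank at most one. This is impossible on $O$. Thus $\beta=0$ and $\alpha=2w$, which means $C=w\odot g$. \QED

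\begin{lem}\label{two}
On an open set where $S$ has two eigenvalues, of multiplicities $n-1$ and $1$, the metric is locally a warped product as in b), and $ds$ vanishes on the larger eigenspace.
\end{lem}
{\it Proof.} Write $S=\lambda\,\Id+\mu\,e\otimes e$ with $|e|=1$ and $\mu\ne0$. For $y,z\perp e$ we have
$$
C(u,y,z)=d\lambda(u)g(y,z),\quad C(u,y,e)=\mu\,g(\nabla_ue,y),\quad C(u,e,e)=d(\lambda+\mu)(u).
$$
Since $C$ is symmetric and $n-1\ge2$, the form $d\lambda$ vanishes on $e^\perp$, and $\nabla_ye=\mu^{-1}d\lambda(e)\,y$.

Take orthonormal $y,z\perp e$ and put $u=(e+y)/\sqrt2$. Then $z$ and $e-y$ are eigenvectors of $\pi S\pi$, with the distinct eigenvalues $\lambda$ and $\lambda+\mu/2$. By (\ref{P}), $C(e+y,e-y,z)=0$. Hence $C(e,e,z)=C(y,y,z)=0$. This gives $\nabla_ee=0$ and $d\mu(z)=0$.

Thus locally $e=\grad t$, the functions $\lambda$, $\mu$ and $s$ depend only on $t$, and $g=dt^2+f(t)^2h$. Every plane orthogonal to $e$ has sectional curvature $2\lambda(t)$. By the Gauss equation, $h$ has constant curvature. \QED

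If $O$ is empty, Lemma \ref{two} gives b). Suppose that $O$ is not empty. We show that (\ref{Q}) then holds on all of $M$.

Call a point {\em special} if its tangent space has a hyperplane on which $S$ acts as a scalar and $ds$ vanishes. The set $M_0$ of special points is closed and disjoint from $O$. It contains the interior of $M\setminus O$. Indeed, on a dense subset of that interior either Lemma \ref{two} applies, or $g$ is locally Einstein and $ds=0$. Hence $M\setminus M_0\subset\overline O$, and (\ref{Q}) holds on $M\setminus M_0$ by Lemma \ref{alg}. Let $G$ be a component of $M\setminus M_0$ which meets $O$. It suffices to prove that $\overline G=M$.

If $s$ is constant on $G$, then $S$ is parallel there, and its eigenvalues are constant on $\overline G$. So $\overline G\subset O$, and $G=\overline G=M$.

Otherwise, define $\A$ on all of $M$ by (\ref{A}), with $b=-\tr S/(n+2)$ and $nc=\tr(S^2-\nabla\xi)$. This endomorphism is smooth on $M$, and it is parallel on $G$ by Proposition \ref{main}. Let $p\in\overline G$. As $D$ is flat, $p$ has a connected neighbourhood $U$ on which $\T=U\times V$ with the trivial connection, and which $\R X$ embeds as an open subset of the sphere of null lines of $V$. Let $G'$ be a component of $U\cap G$. On the closure of $G'$ in $U$, $\A$ equals a constant $\A_0$.

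Let $p_1\in U$ be a boundary point of $G'$. It is special. By (\ref{A}), the corresponding hyperplane $H\subset T_{p_1}M$ lies in an eigenspace $E$ of $\A_0$. If $\dim E\ge n$, then at every point of $G'$ the subspace $E\cap X^\perp\subset TM$ has dimension at least $n-1$. By (\ref{A}) such a point would be special, which is false. Hence $E=H$, and $X(p_1)$ lies in the three-dimensional Lorentzian space $E^\perp$.

Since $\A_0$ has finitely many eigenspaces, the boundary of $G'$ in $U$ lies in a finite union of circles. As $n\ge3$, the complement of these circles in $U$ is connected and dense. It meets $G'$ and avoids its boundary, so it is contained in $G'$. Thus $U\subset\overline G$. We have shown that $\overline G$ is open, so $\overline G=M$.

Therefore $M$ is a $\mathcal Q$-space. If its Ricci tensor is parallel, it is locally symmetric, since $W=0$. Otherwise Theorem \ref{T1} applies with $r=0$. This completes the proof of Theorem \ref{T3}. \QED

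\begin{thebibliography}{99}
\bibitem{Arm} S.~Armstrong, {\em Definite signature conformal holonomy: a complete classification}, J. Geom. Phys. {\bf 57} (2007), 2024--2048.
\bibitem{AL} S.~Armstrong and F.~Leitner, {\em Decomposable conformal holonomy in Riemannian signature}, Math. Nachr. {\bf 285} (2012), 150--163.
\bibitem{BEG} T.~N.~Bailey, M.~G.~Eastwood and A.~R.~Gover, {\em Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. {\bf 24} (1994), 1191--1217.
\bibitem{Ber} J.~Berndt, {\em Three-dimensional Einstein-like manifolds}, Diff. Geom. Appl. {\bf 2} (1992), 385--397.
\bibitem{BV} J.~Berndt and L.~Vanhecke, {\em Two natural generalizations of locally symmetric spaces}, Diff. Geom. Appl. {\bf 2} (1992), 57--80.
\bibitem{Bes} A.~Besse, Einstein manifolds, {\em Springer, Berlin, 1987}.
\bibitem{Bry} R.~Bryant, {\em Bochner--K\"ahler metrics}, J. Amer. Math. Soc. {\bf 14} (2001), 623--715.
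\bibitem{F1} S.~Formella, {\em Generalized Einstein manifolds}, Rend. Circ. Mat. Palermo (2) Suppl. {\bf 22} (1990), 49--58.
\bibitem{F2} S.~Formella, {\em On some class of nearly conformally symmetric manifolds}, Colloq. Math. {\bf 68} (1995), 149--164.
\bibitem{Gal} S.~Gallot, {\em \'Equations diff\'erentielles caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 235--267.
\bibitem{Gray} A.~Gray, {\em Einstein-like manifolds which are not Einstein}, Geom. Dedicata {\bf 7} (1978), 259--280.
\bibitem{Hie} S.~Hiepko, {\em Eine innere Kennzeichnung der verzerrten Produkte}, Math. Ann. {\bf 241} (1979), 209--215.
\bibitem{IP} S.~Ivanov and I.~Petrova, {\em Conformally flat Einstein-like 4-manifolds and conformally flat Riemannian 4-manifolds all of whose Jacobi operators have parallel eigenspaces along every geodesic}, arXiv:dg-ga/9702019.
\bibitem{Jel} W.~Jelonek, {\em On some $\mathcal{AC}^\perp$ manifolds}, arXiv:1612.02330.
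\bibitem{KM} V.~Kiosak and V.~S.~Matveev, {\em Complete Einstein metrics are geodesically rigid}, Comm. Math. Phys. {\bf 289} (2009), 383--400; arXiv:0806.3169.
\bibitem{Nol} S.~N\"olker, {\em Isometric immersions of warped products}, Diff. Geom. Appl. {\bf 6} (1996), 1--30.
\bibitem{Sin} N.~S.~Sinyukov, Geodesic mappings of Riemannian spaces (in Russian), {\em Nauka, Moscow, 1979}.
\bibitem{Tas} Y.~Tashiro, {\em Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. {\bf 117} (1965), 251--275.
\bibitem{TM} P.~J.~Topalov and V.~S.~Matveev, {\em Geodesic equivalence and integrability}, arXiv:math/9911062.
\end{thebibliography}
\end{document}
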